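\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gn}{\gamma_{\rm nat}}
\newcommand{\gt}{\gamma_{\rm typ}}
\newcommand{\gi}{\gamma_{\rm inv}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Semiclassical measures of resonance states\\ in noisy damped quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a damped quantum Anosov map of size $N$, perturbed by a complex Ginibre matrix whose norm tends to zero, though not too fast. We prove that for every decay rate strictly between the natural and the inverse natural rate, all resonance states with that rate have the same semiclassical limit. The limit is an explicit conditionally invariant measure: the natural (or inverse natural) measure of a power of the reflectivity, weighted by a power of the total intensity along the orbit. At the typical decay rate, near which all but $o(N)$ of the states lie, it is the continuous extension of this family. We also find the limit for maps with a hole. This answers, for randomly perturbed quantizations, the question of Nonnenmacher and Rubin of which conditionally invariant measures describe resonance states.
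\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let $T$ be a smooth symplectic Anosov diffeomorphism of $\mathbb T^{2d}$, let $m$ be the normalized volume, and write $\tr=N^{-1}\Tr$. A quantization consists, for infinitely many $N$, of a unitary $N\times N$ matrix $U$ and a linear map $\Op$ from smooth functions to $N\times N$ matrices, with $\Op(1)=1$ and $\Op(\bar f)=\Op(f)^*$. For some $\kappa>0$ and some fixed $C^k$ norm $\|\cdot\|_\star$ we require
\begin{equation}\label{Q}
\begin{gathered}
\|\Op(f)\|\le C\|f\|_\star,\qquad \|\Op(f)\Op(g)-\Op(fg)\|\le CN^{-\kappa}\|f\|_\star\|g\|_\star,\\
\|U^*\Op(f)U-\Op(f\circ T)\|+|\tr\Op(f)-m(f)|\le CN^{-\kappa}\|f\|_\star .
\end{gathered}
\end{equation}
The usual examples are quantum cat maps and their Hamiltonian perturbations, see \cite{BDB,Sch}.

\begin{definition}
Let $a:\mathbb T^{2d}\to(0,1]$ be smooth. The noisy damped quantum map with reflectivity $R=a^2$ and noise level $\delta>0$ is
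\begin{equation}\label{model}
X=M+\delta G,\qquad M=U\Op(a),
\end{equation}
where $G$ has independent centered complex Gaussian entries of variance $1/N$.
\end{definition}

Almost surely $X$ has distinct eigenvalues $z_1,\dots,z_N$. Its unit right eigenvectors $\psi_1,\dots,\psi_N$ are the resonance states, and $\gamma(z_i)=-\log|z_i|^2$ is the decay rate of $\psi_i$. When $\delta=\delta_N\to0$, the matrices $X$ and $M$ quantize the same classical system. Suppose that along a sequence of resonance states the decay rate tends to $\gamma$ and $\langle\psi,\Op(f)\psi\rangle\to\mu(f)$ for all $f$. Then \eqref{Q} shows that the semiclassical measure $\mu$ is conditionally invariant:
\begin{equation}\label{cinv}
\mu(R\cdot f\circ T)=e^{-\gamma}\mu(f).
\end{equation}
This equation typically has infinitely many solutions with the same $\gamma$. Deciding which of them occur is the counterpart, for open systems, of the problem of quantum unique ergodicity.

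On the mathematical side, Nonnenmacher and Rubin \cite{NR} proved \eqref{cinv} for maps with a hole and posed the classification problem; see also \cite{KNPS}. The review \cite{Non} asks whether there is a favoured limit, or even a unique one. Explicit limits are known for the exactly solvable Walsh quantization of the baker's map \cite{NR,KNNS}. For positive damping, most decay rates concentrate at one typical value \cite{Sjo,Sch}.

On the physical side, the longest-lived states are expected to follow the natural measure \cite{CMS}, and the shortest-lived ones the natural measure of the inverse dynamics \cite{CABK}. Several families have been proposed for the other rates \cite{KBK,CKBK,CABK}, on heuristic and numerical grounds. Ketzmerick, Lorenz and Schmidt \cite{KLS} describe the question for general decay rates as open. They conjecture an answer in the form of a limit of nonlinear variational problems on finer and finer partitions, supported by a random vector model for locally randomized maps \cite{CK}.

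For closed systems, small random perturbations are known to produce quantum unique ergodicity \cite{CG}. Eigenvectors of non-normal matrices with noise have been studied for Toeplitz matrices \cite{BVZ}, and for general deformations at a fixed noise level \cite{CEHS}. To obtain a solution of \eqref{cinv}, however, the noise has to vanish. This limit is singular, because it is governed by orbits with rare fluctuations of the damping.

In this paper we compute that limit. Proposition \ref{RM} reduces the resonance states to a regularized resolvent. It relies on the partial Schur decomposition and a duality formula for determinants, in the form used for deformed Ginibre matrices by Zhang \cite{Zh} and Fyodorov \cite{Fy25}; see also \cite{Fy18,DYYY}. Theorem \ref{main}, the main result, identifies the semiclassical measures for positive damping. Theorem \ref{hole} does so for a hole.

\subsection{Main results}
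We write $\mathrm dz$ for area measure on $\mathbb C$. The letters $c,C$ denote positive constants that may change from line to line.

We begin with an estimate for $X=A+\delta G$, where $A$ is any deterministic matrix. Put $H(z,u)=(A-z)^*(A-z)+u$. Let $\mathcal D$ be the open set of $z$ for which
\begin{equation}\label{dyson}
\tr H(z,u)^{-1}=\delta^{-2}
\end{equation}
has a solution $u=u(z)>0$. This solution is unique, smooth in $z$, and at most $\delta^2$. Write $H_z=H(z,u(z))$.

\begin{proposition}\label{RM}
{\rm(i)} Let $O=O^*$, $\|O\|\le1$ and $0<\iota\le1$. For every Borel set $D\subset\mathcal D$,
\begin{equation}\label{RM1}
\E\,\#\big\{i:z_i\in D,\ |\langle\psi_i,O\psi_i\rangle-\delta^2\tr(OH_{z_i}^{-1})|\ge\iota\big\}
\le\frac{3N^2}{\delta^4}\int_D\|H_z\|\,e^{-Nu(z)\iota^2/(4\delta^2)}\dd z .
\end{equation}
{\rm(ii)} On $\mathcal D$, the function $W(z)=\tr\log H_z-u(z)/\delta^2$ satisfies $\Delta W\ge4u(z)\|H_z\|^{-2}$ and
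\begin{equation}\label{RM2}
\E\big|\log|\det(X-z)|^2-NW(z)\big|\le2\log\big(1+6N\delta^{-2}\|H_z\|\big).
\end{equation}
\end{proposition}

Next we define the classical objects. We assume that $\log R$ is not of the form $g\circ T-g+\text{const}$ with $g$ continuous. Then the pressure
\[
\mathcal P(\beta)=\lim_{n\to\infty}\frac1n\log\int\prod_{k=0}^{n-1}R(T^kx)^\beta\dd m(x)
\]
is analytic and strictly convex, and $\mathcal P(0)=0$. The natural, typical and inverse natural decay rates are
\[
\gn=-\mathcal P(1)\quad<\quad\gt=-m(\log R)\quad<\quad\gi=\mathcal P(-1).
\]
For $\gamma\in[\gn,\gi]\setminus\{\gt\}$ there is a unique $\beta=\beta(\gamma)\in[-1,1]\setminus\{0\}$ with
\begin{equation}\label{beta}
\mathcal P(\beta)+\beta\gamma=0 .
\end{equation}
It has the sign of $\gt-\gamma$. We set $\beta(\gt)=0$. Let $m_\beta$ be the weak limit, as $n\to\infty$, of the probability measures proportional to
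\begin{equation}\label{mbeta}
\prod_{k=1}^{n}R(T^{-k}x)^\beta\dd m(x)\quad(\beta>0),\qquad\qquad
\prod_{k=0}^{n-1}R(T^{k}x)^\beta\dd m(x)\quad(\beta<0).
\end{equation}
Put $\varphi=\gamma+\log R$. For $n\in\mathbb Z$ define $S_n$ by $S_0=0$ and $S_{n+1}-S_n=\varphi\circ T^n$. The series
\[
Z_\gamma(x)=\sum_{n\in\mathbb Z}e^{S_n(x)}\ \ge1
\]
converges $m_\beta$-almost everywhere; this and the existence of $m_\beta$ are checked in Section \ref{props}. For $\gamma\ne\gt$ define
\begin{equation}\label{mu}
\mathrm d\mu_\gamma=\frac{Z_\gamma^{|\beta|-1}\dd m_\beta}{\int Z_\gamma^{|\beta|-1}\dd m_\beta},\qquad\beta=\beta(\gamma).
\end{equation}
This measure satisfies \eqref{cinv}, because $Z_\gamma\circ T=e^{-\varphi}Z_\gamma$ and $m_\beta(e^{|\beta|\varphi}f\circ T)=m_\beta(f)$.

\begin{theorem}\label{main}
The family \eqref{mu} extends to $\gamma=\gt$ so as to be weakly continuous on $(\gn,\gi)$. Let $I\subset(\gn,\gi)$ be a compact interval. In \eqref{model}, let $\delta=\delta_N\to0$ with
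\[
\log(1/\delta_N)=o\big((\log N)^{1/3}\big).
\]
If $\gt\notin I$, this condition can be relaxed to $\delta_N\ge N^{-c}$, for some $c>0$ depending on $I$ and on the system. Then the following hold.
\begin{enumerate}
\item[\rm(i)] Almost surely, for every smooth $f$,
\[
\max_{i:\ \gamma(z_i)\in I}\big|\langle\psi_i,\Op(f)\psi_i\rangle-\mu_{\gamma(z_i)}(f)\big|\longrightarrow0 .
\]
\item[\rm(ii)] Every fixed nonempty open subset of $\{z:\gamma(z)\in I\}$ contains at least $N\delta_N^C\to\infty$ eigenvalues, with probability tending to one.
\item[\rm(iii)] Almost surely $N^{-1}\sum_i|\gamma(z_i)-\gt|\to0$. Hence, under the first condition on $\delta_N$, all but $o(N)$ resonance states converge to $\mu_{\gt}$.
\end{enumerate}
\end{theorem}

We turn to full escape through a Borel set $\Omega$. Let $\Gamma_n=\{x:T^{-k}x\notin\Omega\text{ for }1\le k\le n\}$. We assume that the natural measure exists, in the sense that
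\begin{equation}\label{nat}
e^{n\gn}\,m|_{\Gamma_n}\longrightarrow c\,\mu_{\rm nat}\quad\text{weakly}
\end{equation}
for some $\gn>0$, $c>0$ and some probability measure $\mu_{\rm nat}$. See \cite{CM} for Markov holes with mixing surviving dynamics. Define
\begin{equation}\label{muhole}
\lambda=\frac{\mu_{\rm nat}-e^{-\gn}T^{-1}_*\mu_{\rm nat}}{1-e^{-\gn}},\qquad
\mu^\Omega_\gamma=(1-e^{-\gamma})\sum_{n\ge0}e^{-n\gamma}\,T^{-n}_*\lambda .
\end{equation}
If $\mu_{\rm nat}(\partial\Omega)=0$, then $\lambda=\mu_{\rm nat}(\,\cdot\,|\,\Omega)$, and $\mu_\gamma^\Omega$ is the $\gamma$-natural measure of \cite{KBK}. Let $\Pi_N$ be uniformly bounded matrices that quantize $\mathbf 1_{\Omega^c}$, meaning that $\tr|\Pi_N-\Op(g)|^2\to m(|\mathbf 1_{\Omega^c}-g|^2)$ for every smooth $g$.

\begin{theorem}\label{hole}
Assume \eqref{nat}, let $X=U\Pi_N+\delta G$, and let $I\subset(\gn,\infty)$ be a compact interval. For every smooth $f$ and $\iota>0$ there is $\delta_0>0$ such that for each fixed $\delta\in(0,\delta_0)$, almost surely,
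\[
\limsup_{N\to\infty}\ \max_{i:\ \gamma(z_i)\in I}\big|\langle\psi_i,\Op(f)\psi_i\rangle-\mu^\Omega_{\gamma(z_i)}(f)\big|\le\iota .
\]
For fixed $\delta$, every nonempty open subset of $\{z:\gamma(z)\in I\}$ contains a positive proportion of the eigenvalues, with probability tending to one.
\end{theorem}

\begin{remark}
Theorem \ref{main} shows three regimes.
\begin{itemize}
\item[(I)] For $\gn<\gamma<\gt$, a $\mu_\gamma$-typical orbit has the Lebesgue average of the damping in the future, and less damping in the past. At $\beta=1$, formula \eqref{mu} is the natural measure.
\item[(II)] At $\gamma=\gt$ the two branches meet. By \eqref{cinv}, the measure $\mu_{\gt}$ followed by most states is not the volume.
\item[(III)] For $\gt<\gamma<\gi$, the orbit has the Lebesgue average in the past, and more damping in the future. At $\beta=-1$, formula \eqref{mu} is the inverse natural measure.
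\end{itemize}
The intermediate product measures of \cite{CABK} are atypical in both time directions. They are therefore singular with respect to $\mu_\gamma$ in regimes (I) and (III).
\end{remark}

\begin{remark}
The noise is essential to the proofs. We make no claim about $\delta=0$, which remains open, or about decay rates outside the open intervals above. We also do not decide whether the construction of \cite{KLS} leads to \eqref{mu}.
\end{remark}

\subsection{Structure of this paper}
Section \ref{secmain} deduces Theorem \ref{main} from Proposition \ref{RM} and two further propositions, which are proved in Section \ref{props}. Sections \ref{secRM} and \ref{sechole} prove Proposition \ref{RM} and Theorem \ref{hole}. Two auxiliary lemmas are in the appendices.

\section{Proof of Theorem \ref{main}}\label{secmain}
Along a classical orbit, $M$ acts as a weighted shift. Let $(e_n)$ be the standard basis of $\ell^2(\mathbb Z)$, and set
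\[
M_xe_n=a(T^nx)e_{n+1},\qquad \mathsf H_x=(M_x-z)^*(M_x-z)+u .
\]
A diagonal unitary conjugation replaces $z$ by $|z|$. Put $\gamma=\gamma(z)$, $\eps=e^\gamma u$ and $w_n=e^{S_n(x)}$. On the vector $(\sqrt{w_n}\,\xi_n)_n$, the quadratic form of $\mathsf H_x$ is
\[
|z|^2\sum_{n\in\mathbb Z}\big(w_{n+1}|\xi_n-\xi_{n+1}|^2+\eps w_n|\xi_n|^2\big).
\]
Its infimum subject to $\xi_0=1$ is $\langle e_0,\mathsf H_x^{-1}e_0\rangle^{-1}$. Therefore
\begin{equation}\label{green}
\langle e_0,\mathsf H_x^{-1}e_0\rangle=\frac1{u\,(1+y^+(x)+y^-(x))},
\end{equation}
where, with $c_n^+=w_n$ and $c_n^-=w_{-n+1}$,
\begin{equation}\label{y}
\eps y^\pm=\inf\Big\{\sum_{n\ge1}\big(c_n^\pm|\xi_{n-1}-\xi_n|^2+\eps w_{\pm n}|\xi_n|^2\big):\ \xi_0=1,\ \xi\text{ finitely supported}\Big\}.
\end{equation}
Let $\nu_{\gamma,\eps}$ be the finite measure $(1+y^++y^-)^{-1}m$. The first proposition compares the quantum resolvent with this measure.

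\begin{proposition}\label{semi}
Fix $C_0>2$ and a smooth $f$. Let $A=M$, and let $\delta_N$ be as in Theorem \ref{main}, with $c$ small in terms of $I$, $C_0$ and the system. Uniformly for $\gamma=\gamma(z)\in I$ and $\delta_N^{C_0}\le u\le\delta_N^2$,
\[
\tr\big(\Op(f)H(z,u)^{-1}\big)=u^{-1}\nu_{\gamma,e^\gamma u}(f)+o(1).
\]
\end{proposition}

The second is purely classical, and is the main step of the paper.

\begin{proposition}\label{class}
{\rm(i)} There are $p\in(0,1)$ and $c>0$ such that $\nu_{\gamma,\eps}(1)\ge c\eps^p$ for $\gamma\in I$ and $0<\eps\le1$.

{\rm(ii)} For every $\gamma_0\in(\gn,\gi)$, the measures $\nu_{\gamma,\eps}/\nu_{\gamma,\eps}(1)$ converge weakly as $(\gamma,\eps)\to(\gamma_0,0)$. If $\gamma_0\ne\gt$, the limit is $\mu_{\gamma_0}$.
\end{proposition}

Define $\mu_{\gt}$ to be the limit at $\gamma_0=\gt$. The limits in (ii) are joint limits in $(\gamma,\eps)$. Hence $\gamma\mapsto\mu_\gamma$ is continuous, and the convergence as $\eps\to0$ is uniform on $I$.

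Choose $C_0>2/(1-p)$. By the two propositions, for large $N$ and $\gamma(z)\in I$,
\[
\tr H(z,\delta^{C_0})^{-1}\ge c\,\delta^{-C_0(1-p)}-o(1)>\delta^{-2}.
\]
So the annulus $D=\{z:\gamma(z)\in I\}$ lies in $\mathcal D$, and $\delta^{C_0}\le u(z)\le\delta^2$ on it. Using both propositions again, we get uniformly on $D$
\[
\delta^2\tr(\Op(f)H_z^{-1})=\frac{\tr(\Op(f)H_z^{-1})}{\tr H_z^{-1}}=\mu_{\gamma(z)}(f)+o(1).
\]
After decreasing the exponent $c$ in the theorem, we have $\delta^{C_0}\ge N^{-1/2}$. The right side of \eqref{RM1} is then summable in $N$ for each $\iota>0$. Apply the Borel--Cantelli lemma, with $O$ a multiple of $\Op(f)$ and $f$ in a countable $\|\cdot\|_\star$-dense set of real smooth functions. This proves (i).

For (ii), take a nonzero smooth function $0\le g\le1$ supported in the given open set. Since $\sum_ig(z_i)=\frac1{4\pi}\int\Delta g\,\log|\det(X-z)|^2\dd z$, Proposition \ref{RM}(ii) gives
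\[
\E\Big|\sum_ig(z_i)-\frac N{4\pi}\int g\,\Delta W\dd z\Big|\le C\log N,\qquad \int g\,\Delta W\dd z\ge c\,\delta^{C_0}.
\]
Markov's inequality proves (ii), with exponent $C_0+1$.

For (iii) we use the averaging argument of \cite{Sjo,Sch}. Almost surely $\|X-M\|\to0$. By \eqref{Q}, the matrices $X$ and $X^{-1}$ are then bounded, and for fixed $n$ we have $(X^n)^*X^n=\Op(\prod_{k<n}R\circ T^k)+o(1)$ in norm. Weyl's majorization of eigenvalues by singular values, followed by polynomial approximation, gives
\[
\frac1N\sum_i|\gamma(z_i)-\gt|\le\tr\Big|\frac1n\log\big((X^n)^*X^n\big)+\gt\Big|
\longrightarrow\int\Big|\frac1n\sum_{k=0}^{n-1}\log R\circ T^k+\gt\Big|\dd m .
\]
The last integral tends to $0$ as $n\to\infty$, by the ergodic theorem. \qed

\section{Proof of Proposition \ref{RM}}\label{secRM}
Put $b=N/\delta^2$. For $z\in\mathcal D$ we abbreviate $u=u(z)$ and $H=H_z$, so that $\Tr H^{-1}=b$.

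\medskip\noindent{\bf Step 1: Joint intensity of eigenvalue and eigenvector.}
In an orthonormal basis that starts with an eigenvector $\psi$, we have $X=\left[\begin{smallmatrix}z&*\\0&X'\end{smallmatrix}\right]$. The Jacobian of this partial Schur decomposition is $|\det(X'-z)|^2$, where $\psi$ ranges over projective space of volume $\pi^{N-1}/(N-1)!$; see \cite[Section 3 and Appendix A]{Zh}. Integrate out the rest of the first row. With respect to $\mathrm dz$ and the uniform probability measure $\mathrm d\psi$, the eigenpairs then have intensity
\[
\varrho(z,\psi)=\frac{b^N}{\pi(N-1)!}\,e^{-b\|(A-z)\psi\|^2}\,\E|\det(B+\delta G')|^2 .
\]
Here $B$ and $G'$ are the compressions of $A-z$ and $G$ to $\psi^\perp$.

\medskip\noindent{\bf Step 2: The determinant.}
In any dimension, for Gaussian entries of variance $1/b$, one has the duality formula
\begin{equation}\label{dual}
\E|\det(B+\delta G')|^2=b\int_0^\infty e^{-bv}\det(B^*B+v)\dd v .
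\end{equation}
Indeed, distinct minors of $\delta G'$ are orthogonal in $L^2$, and a minor of order $k$ has second moment $k!\,b^{-k}$. Expanding both sides in minors of $B$ gives \eqref{dual}.

Let $h_1\le\dots\le h_N$ be the eigenvalues of $H$. From $1+t\le e^t$ and $\sum_ih_i^{-1}=b$ we get, for $v\ge0$,
\begin{equation}\label{tangent}
e^{-bv}\prod_{i\ge2}(h_i+v-u)\le e^{-bu}\det H\cdot h_1^{-1}e^{-(v-u)/h_1}.
\end{equation}
By interlacing, $\det(B^*B+v)\le\prod_{i\ge2}(h_i+v-u)$. Integrating \eqref{tangent} and using $u\le h_1$, we obtain
\begin{equation}\label{intensity}
\varrho(z,\psi)\le\frac{eb}\pi\cdot\frac{b^N\det H}{(N-1)!}\,e^{-b\langle\psi,H\psi\rangle}.
\end{equation}

\medskip\noindent{\bf Step 3: The integral over the sphere.}
For any $H'>0$,
\begin{equation}\label{sphere}
\frac{b^N\det H'}{(N-1)!}\int e^{-b\langle\psi,H'\psi\rangle}\dd\psi\le b\|H'\| .
\end{equation}
The left side is the density at $1$ of the squared norm of a complex Gaussian vector with covariance $(bH')^{-1}$. That squared norm is a sum of independent exponential variables with rates at most $b\|H'\|$, which gives \eqref{sphere}.

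Take $H'=H-\alpha O$ with $\alpha=\iota u/2$. Since $-\log(1-t)\le t+t^2$ for $|t|\le\frac12$, and $\Tr H^{-2}\le b/u$,
\[
\log\det H-\log\det H'\le\alpha\Tr(OH^{-1})+\alpha^2b/u .
\]
Put $D(\psi)=\langle\psi,O\psi\rangle-b^{-1}\Tr(OH^{-1})$ and use $\mathbf 1_{D(\psi)\ge\iota}\le e^{b\alpha(D(\psi)-\iota)}$. Then \eqref{intensity} and \eqref{sphere} give
\[
\int_{D(\psi)\ge\iota}\varrho(z,\psi)\dd\psi\le\frac{3e}{2\pi}\,b^2\|H\|\,e^{-bu\iota^2/4}.
\]
Adding the same bound for $-O$ proves (i).

\medskip\noindent{\bf Step 4: The logarithmic potential.}
By concavity, $W(z)=\max_{v>0}\{\tr\log H(z,v)-v/\delta^2\}$. Freezing $v=u$ therefore gives
\[
\Delta W\ge4u\tr\Big(H^{-1}\big((A-z)(A-z)^*+u\big)^{-1}\Big)\ge4u\|H\|^{-2}.
\]
Let $\Xi=\log|\det(X-z)|^2-NW(z)$. Formula \eqref{dual} in dimension $N$, together with \eqref{tangent}, gives $\E e^\Xi\le2eb\,h_1\le6b\|H\|$.

For a lower bound we use the heat flow of the regularized determinant, as in \cite{Hall}. For $0\le t\le\delta^2$ and $\eta>0$, put $\eta_t=\eta+\sqrt u\,(1-t/\delta^2)$ and $K_t=|A+\sqrt t\,G-z|^2+\eta_t^2$. Gaussian integration by parts yields
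\[
\frac{\mathrm d}{\mathrm dt}\E\tr\log K_t=\E\Big[(\eta_t\tr K_t^{-1})^2-\frac{2\sqrt u}{\delta^2}\,\eta_t\tr K_t^{-1}\Big]\ge-\frac u{\delta^4}.
\]
Integrating in $t$ and letting $\eta\downarrow0$ gives $\E\Xi\ge0$. Hence $\E|\Xi|\le2\E\Xi_+\le2\log(1+\E e^\Xi)$, which proves \eqref{RM2}. \qed

\section{Proof of Theorem \ref{hole}}\label{sechole}
Let $A=U\Pi_N$, and define $M_x$ and $\mathsf H_x$ with $a=\mathbf 1_{\Omega^c}$.

\medskip\noindent{\bf Step 1: The limit $N\to\infty$.}
Locally uniformly in $(z,u)\in\mathbb C\times(0,\infty)$,
\begin{equation}\label{fixedu}
\tr\big(\Op(f)H(z,u)^{-1}\big)\longrightarrow\mathcal G_u(f):=\int f(x)\langle e_0,\mathsf H_x^{-1}e_0\rangle\dd m(x).
\end{equation}
For a smooth damping this follows from Lemma \ref{words} and polynomial approximation of the inverse. The map $B\mapsto(B^*B+u)^{-1}$ is Lipschitz in the $L^2$ norm of a finite trace, with a constant depending only on $u$. We apply this to $\tr$ and to the trace $\int\langle e_0,\cdot\,e_0\rangle\dd m$. Approximating $\mathbf 1_{\Omega^c}$ in $L^2(m)$ by smooth functions then gives \eqref{fixedu}.

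\medskip\noindent{\bf Step 2: The limit $u\to0$.}
Let $E_\ell=\Omega\cap(\Gamma_{\ell-1}\setminus\Gamma_\ell)$. Since $\Gamma_n\setminus\Omega=T^{-1}\Gamma_{n+1}$, assumption \eqref{nat} gives $m(E_\ell)\sim c\,e^{-\ell\gn}$ and $m(\,\cdot\,|E_\ell)\to\lambda$. By ergodicity, the sets $T^{-n}E_\ell$ with $0\le n<\ell$ partition the torus up to a null set. For $x\in T^{-n}E_\ell$, the site $0$ lies in a nilpotent Jordan block $J_\ell$ of $M_x$ of size $\ell$, at distance $n$ from its last site.

Let $r=|z|<1$. Adding the projection on the last site to $(J_\ell-r)^*(J_\ell-r)$ gives a matrix bounded below by $(1-r)^2$. So all eigenvalues of $(J_\ell-r)^*(J_\ell-r)$ except the least one, $\omega_\ell>0$, are at least $(1-r)^2$. The vector with entry $r^n$ at distance $n$ from the last site is mapped by $J_\ell-r$ to a vector of norm $r^\ell$. Hence $\omega_\ell\le r^{2\ell}$, and the squared entries $\pi_\ell(n)$ of the lowest unit eigenvector converge in $\ell^1$ to $(1-r^2)r^{2n}$. We conclude that
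\[
\mathcal G_u(f)=\sum_{\ell\ge1}\frac{m(E_\ell)}{\omega_\ell+u}\sum_{n<\ell}\pi_\ell(n)\,m(f\circ T^{-n}|E_\ell)+O(1).
\]
The inner sum tends to $\mu^\Omega_\gamma(f)$ as $\ell\to\infty$, where $\gamma=\gamma(z)$. As $u\to0$, each weight $m(E_\ell)/(\omega_\ell+u)$ stays bounded. Their sum diverges, because $\gamma>\gn$. Thus, uniformly for $\gamma\in I$,
\[
\mathcal G_u(1)\to\infty,\qquad\mathcal G_u(f)/\mathcal G_u(1)\to\mu_\gamma^\Omega(f).
\]

\medskip\noindent{\bf Step 3: Conclusion.}
Fix $\delta$. By Steps 1 and 2, for large $N$ the solution of \eqref{dyson} exists on $\{\gamma(z)\in I\}$ and lies in $[u_\delta,\delta^2]$, for some $u_\delta>0$ independent of $N$. If $\delta$ is small, then $\delta^2\tr(\Op(f)H_z^{-1})$ is within $\iota/2$ of $\mu^\Omega_{\gamma(z)}(f)$ for large $N$. Both claims now follow from Proposition \ref{RM}, as in Section \ref{secmain}. \qed

\section{Proofs of Propositions \ref{semi} and \ref{class}}\label{props}
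We use the following standard facts from \cite{Bow,PaP}. A Markov partition represents $(T,m)$ as a H\"older, boundedly finite-to-one factor of a mixing subshift of finite type $(\Sigma,\sigma)$ with a Gibbs measure. We denote that measure by $m$ too, and lift all functions to $\Sigma$. Let $\mathcal F_n$ be generated by the coordinates $x_k$, $k\le n$. Let $\E_x$ and $\PP_x$ denote integration over the future $(x_k)_{k\ge1}$, given the past $(x_k)_{k\le0}$.
\begin{itemize}
\item[(G1)] Every admissible next symbol has $\PP_x$-probability at least $c$. There is $\vartheta<1$ such that, if $x$ and $x'$ agree at $-n,\dots,0$, the laws of the future under $\PP_x$ and $\PP_{x'}$ have relative density $e^{O(\vartheta^n)}$.
\item[(G2)] We can write $\varphi=\chi+v\circ\sigma-v$ with H\"older functions $\chi$ and $v$, where $\chi$ is $\mathcal F_0$-measurable and $v$ does not depend on $\gamma$. We put $\chi_n=\sum_{k<n}\chi\circ\sigma^k=S_n+O(1)$.
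\item[(G3)] Let $\Lambda(\zeta)=\mathcal P(\zeta)+\zeta\gamma$ for real $\zeta$. There is a positive, H\"older, $\mathcal F_0$-measurable $h_\zeta$, continuous in $\zeta$, with $h_0=1$ and $\E_x[e^{\zeta\chi}h_\zeta\circ\sigma]=e^{\Lambda(\zeta)}h_\zeta(x)$. For continuous $g>0$, the functions $e^{-n\Lambda(\zeta)}\E_x[e^{\zeta\chi_n}g\circ\sigma^n]$ converge uniformly to a positive multiple of $h_\zeta$.
\item[(G4)] Under $m$, the sums $\chi_n$ satisfy a central limit theorem with positive variance.
\end{itemize}
The same facts hold for the reversed system $(\sigma^{-1},-\varphi\circ\sigma^{-1})$. Its Birkhoff sums are $S_{-n}$, and its pressure function is $\Lambda(-\zeta)$.

\subsection{Proof of Proposition \ref{semi}}
Let $g_x(n,n')$ be the entries of the inverse of the restriction of $\mathsf H_x$ to $[-\ell,\ell]$. Put $k_n(x)=g_x(n,0)$, so that $\|k_n\|_\star\le e^{C\ell}u^{-C}$. Let $K$ be the band symbol with these coefficients, as defined in Appendix \ref{appA}. The vector $\mathsf H_xK_xe_0-e_0$ is supported at $\pm(\ell+1)$, and
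\[
\mathcal E^2:=\int\|\mathsf H_xK_xe_0-e_0\|^2\dd m\le C\,m(|k_\ell|^2+|k_{-\ell}|^2).
\]
Write $H=H(z,u)$. By Lemma \ref{words}, $\tr|1-H\Op(K)|^2$ is $\mathcal E^2$ and $\tr(\Op(f)\Op(K))$ is $m(fk_0)$, up to errors $e^{C\ell}u^{-C}N^{-\kappa'}$. Apply the Cauchy--Schwarz inequality to $H^{-1}-\Op(K)=H^{-1}(1-H\Op(K))$, and to the same identity for $\mathsf H_x$. With \eqref{green} this gives
\begin{equation}\label{param}
\big|\tr(\Op(f)H^{-1})-u^{-1}\nu_{\gamma,e^\gamma u}(f)\big|\le C_f\big(u^{-1}\mathcal E+e^{C\ell}u^{-C}N^{-\kappa'/2}\big).
\end{equation}

To bound $|k_{\pm\ell}|$ we may take $z>0$. The restriction of $\mathsf H_x$ is then positive definite with nonpositive off-diagonal entries, so $g_x\ge0$ entrywise. It maps $(\sqrt{w_n})$ to a vector that is entrywise at least $(u\sqrt{w_n})$. Hence $g_x(n,n')\sqrt{w_{n'}}\le u^{-1}\sqrt{w_n}$, and by symmetry $g_x(n,n')\le u^{-1}e^{-|S_n-S_{n'}|/2}$. Since the matrix is tridiagonal, $g_x(0,\ell)g_x(n,n)=g_x(0,n)g_x(n,\ell)$ for $0\le n\le\ell$, and similarly on the left. Also $g_x(n,n)\ge c$. Therefore
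\[
|k_{\pm\ell}|\le\min\Big\{u^{-1},\ Cu^{-2}\exp\Big(-\tfrac12\max_{0\le n\le\ell}|S_{\pm n}|\Big)\Big\}.
\]
With $L=8\log(1/u)$, it follows that
\begin{equation}\label{conf}
\mathcal E^2\le Cu^4+Cu^{-2}\sum_\pm m\Big(\max_{0\le n\le\ell}|S_{\pm n}|\le L\Big).
\end{equation}

Let $n_0=\lceil C_1L^2\rceil$ with $C_1$ large. By (G1) and (G4), $\PP_x(|\chi_{n_0}|\le2L+C)\le\frac12$ for all $x$. This is uniform in $\gamma$, since changing $\gamma$ only translates $\chi_{n_0}$. Conditioning on successive blocks bounds each probability in \eqref{conf} by $2^{-\lfloor\ell/n_0\rfloor}$. Thus $\mathcal E\le Cu^2$ for some $\ell=O(\log^3(1/u))$.

If $\gt\notin I$, the mean of $\varphi$ is bounded away from $0$. Then (G3) and Chernoff's bound give $m(|S_{\pm\ell}|\le L)\le Ce^{CL-c\ell}$, so some $\ell=O(\log(1/u))$ suffices. In either case, the assumption on $\delta_N$ makes the right side of \eqref{param} tend to $0$. \qed

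\subsection{Proof of Proposition \ref{class}}
The forms \eqref{y} describe a random walk in the one-dimensional environment $(w_n)$. The exponent in \eqref{beta} is the analogue of Kesten's exponent \cite{Kes,KKS}. The case $\gamma=\gt$ corresponds to the critical situation studied for independent environments in \cite{Gol,BBE}. We need a ratio limit theorem that is uniform across this transition, and we prove it directly.

Fix $\gamma_0$. Steps 1--4 treat $y=y^+$. They apply equally to $y^-$ in the reversed system, the only change being that $c_n=w_{n-1}$ in place of $c_n=w_n$.

\medskip\noindent{\bf Step 1: Exponential tilting and first passage.}
At $\gamma_0$ we distinguish three cases:
\[
\text{(a) }\Lambda'(0)<0,\qquad\text{(b) }\Lambda'(0)=0,\qquad\text{(c) }\Lambda'(0)>0.
\]
In cases (a) and (b) put $s=0$. In case (c) let $s>0$ solve $\Lambda(-s)=0$. Put $h=h_{-s}$. For the forward and reversed systems this gives $s_\pm=\max(\mp\beta(\gamma_0),0)$, so $s_++s_-=|\beta(\gamma_0)|<1$.

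In case (c), $h\circ\sigma^n\,e^{-s\chi_n}$ is a martingale. It is the density on $\mathcal F_n$ of a finite measure $Q$. By (G3) and Chernoff's bound, $S_n/n\to\Lambda'(-s)<0$ almost surely under $Q$, given any past. The law of the past under $Q$ is equivalent to its law under $m$, so $S_{-n}/n\to-\Lambda'(0)<0$. Hence $Z_{\gamma_0}<\infty$ almost everywhere for $Q$.

Now write $e^{-sS_n}=e^{sv}e^{-s\chi_n}e^{-sv\circ\sigma^n}$ and test against $e^{-sv}$ times a cylinder function. By (G3), the limit \eqref{mbeta} exists and
\begin{equation}\label{ident}
m_{-s}\ \text{is proportional to}\ e^{sv}Q .
\end{equation}

For $L\ge1$ and $\gamma$ near $\gamma_0$, let $\tau(x)$ be the least $n\ge1$ such that $S_n\le-L$ on the whole cylinder $[x_0,\dots,x_n]$. Then $S_n\ge-L-C$ for $n\le\tau$, and $\chi_\tau=-L+O(1)$ when $\tau<\infty$. At $\gamma_0$,
\begin{equation}\label{passage}
c\,e^{-sL}\le\PP_x(\tau<\infty)\le Ce^{-sL}.
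\end{equation}
In case (c) this follows by changing measure to $Q$, under which $\tau<\infty$. The same argument applies at nearby $\gamma$, with their own exponents $s$ and uniform constants. In cases (a) and (b), (G4) and ergodicity give $\inf_nS_n=-\infty$ almost surely. By (G1) this holds under every $\PP_x$.

\medskip\noindent{\bf Step 2: Linearization.}
Put $q_n=w_n\,y\circ\sigma^n$ and $Y_n=w_1+\dots+w_n+q_n$, so that $Y_0=y$. Set $Y_\tau=\infty$ if $\tau=\infty$. We claim that $y\le Y_n$ for all $n$, and that for $\eps\le\eps_0(L)$,
\begin{equation}\label{lin}
y\ge\min\big\{Y_n/(1+\eps^{1/4}),\ \eps^{-1/4}\big\}\qquad(n\le\tau).
\end{equation}
Minimizing over $\xi_1$ last in \eqref{y}, and shifting, gives $1/q_{n-1}=\eps/c_n+1/(w_n+q_n)$. Hence
\[
Y_n-Y_{n-1}=\frac{\eps q_{n-1}^2/c_n}{1-\eps q_{n-1}/c_n}\ge0 .
\]
For $n\le\tau$ we have $w_n,c_n\ge w_*:=e^{-L-C}$. Suppose $y\le\eps^{-1/4}$. As long as $Y_{n-1}\le2y$, we have $n-1\le2y/w_*$, and each increment so far is at most $8\eps y^2/w_*$. So $Y_n\le(1+C\eps^{1/2}w_*^{-2})y\le(1+\eps^{1/4})y$. By induction this holds for every finite $n\le\tau$. In particular $\tau<\infty$, and \eqref{lin} follows.

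\medskip\noindent{\bf Step 3: A Harnack inequality.}
Put $\tilde y=e^vy$ and
\[
\Phi(x,t)=\E_x\exp(-e^t\tilde y).
\]
This function is nonincreasing in $t$.

\begin{lemma}\label{harnack}
Let $p>s$ and $t_0\ge0$. Uniformly for $\gamma$ near $\gamma_0$, $0<\eps\le1$, $t\le t_0$, $r\ge0$ and $x,x'\in\Sigma$,
\begin{equation}\label{H}
\Phi(x,t-r)\le Ce^{pr}\Phi(x',t),\qquad\Phi(x,t)\ge c\eps^p .
\end{equation}
On $\Sigma\times(-\infty,t_0]$, the function $\log\Phi$ is uniformly H\"older in $x$ and uniformly Lipschitz in $t$.
\end{lemma}

\begin{proof}
At $\gamma_0$, choose $\zeta\in[0,p)$ with $\Lambda(-\zeta)\ge0$ and $d_0=-\Lambda'(-\zeta)>0$. We can take $\zeta=0$ in case (a), and any $\zeta\in(s,p)$ otherwise. Choose $0<d_2<d_1<d_0$ with $\zeta d_0<pd_2$. By (G3) and the G\"artner--Ellis theorem, $\PP_x(\chi_\ell\le-d_1\ell)\ge e^{-\zeta d_0\ell-o(\ell)}$ uniformly in $x$. So for a fixed large $\ell$ and all $\gamma$ near $\gamma_0$,
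\[
\PP_x(\chi_\ell\le-d_2\ell)\ge e^{-pd_2\ell}.
\]
If this event occurs in $k$ consecutive blocks, then $y\le Y_{k\ell}$ gives $\tilde y\le C+e^{-kd_2\ell}\,\tilde y\circ\sigma^{k\ell}$, with $C$ independent of $k$. Taking $k=\lceil r/(d_2\ell)\rceil$, we get
\begin{equation}\label{H1}
\inf_x\Phi(x,t)\ge c\,e^{-pr}\inf_x\Phi(x,t-r).
\end{equation}

If two points agree at all coordinates $\ge-n$, their weights $w_k$, $k\ge0$, agree up to factors $e^{O(\vartheta^n)}$. By \eqref{y}, so do their values of $\tilde y$. With (G1) this gives, for $x,x'$ that agree at $-n,\dots,0$,
\begin{equation}\label{H2}
\Phi(x',t)\le e^{C\vartheta^n}\Phi(x,t-C\vartheta^n).
\end{equation}
By mixing, any symbol is reached at a fixed time $n_1$ with $\PP_x$-probability at least $c$. Also $\tilde y\le C+C\tilde y\circ\sigma^{n_1}$. Together with \eqref{H2} for $n=0$, this gives $\sup_x\Phi(x,t)\le C\inf_x\Phi(x,t-C)$. Combining with \eqref{H1} proves the first bound in \eqref{H}.

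The second bound follows from the first, because $\eps y\le c_1\le C$ gives $\Phi(x,\log\eps)\ge c$. Finally $|\partial_t\Phi(x,t)|\le\Phi(x,t-\log2)\le C\Phi(x,t)$, and \eqref{H2} then gives the regularity in $x$.
\end{proof}

\medskip\noindent{\bf Step 4: Regular variation.}
Let $(\gamma_j,\eps_j)\to(\gamma_0,0)$, and fix $x_*\in\Sigma$. By Lemma \ref{harnack} we can pass to a subsequence along which
\begin{equation}\label{F}
\Phi_j(x,t)/\Phi_j(x_*,0)\longrightarrow F(x,t)>0\quad\text{locally uniformly on }\Sigma\times\mathbb R .
\end{equation}

\begin{lemma}\label{regvar}
As $r\to\infty$, we have $F(x,t-r)/F(x_*,-r)\to e^{-st}h(x)/h(x_*)$ locally uniformly.
\end{lemma}

\begin{proof}
In case (a), $y\le\sum_{n\ge1}w_n$. By (G3) this sum is tight under $\PP_x$, uniformly in $x$ and in $\gamma$ near $\gamma_0$. So $\Phi_j(x,t)\to1$ as $t\to-\infty$, uniformly in $x$ and in large $j$. This proves the claim in case (a).

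In the other cases the ratios form a precompact family. Let $K$ be a limit point. It is positive and nonincreasing in $t$, and $K(x_*,0)=1$. It inherits the regularity in Lemma \ref{harnack} and the first bound in \eqref{H}, on all of $\Sigma\times\mathbb R$.

We have $e^vY_1=e^\chi(e^{v\circ\sigma}+\tilde y\circ\sigma)$. The cutoff in \eqref{lin} contributes at most $\exp(-ce^t\eps^{-1/4})=o(\eps^p)$ to $\Phi$, which is negligible by \eqref{H}. Step 2 with $n=1$ therefore gives
\[
e^{-Ce^t}\,\E_xF(\sigma x,t+\chi)\le F(x,t)\le\E_xF(\sigma x,t+\chi).
\]
Hence $K(x,t)=\E_xK(\sigma x,t+\chi)$. By optional stopping,
\begin{equation}\label{stop}
K(x,t)\ge\PP_x(\tau<\infty)\min_{x'}K(x',t-L+C).
\end{equation}

In case (b) the probability in \eqref{stop} is $1$, so $K$ is bounded. As $t\to-\infty$, the function $K(\cdot,t)$ increases uniformly to a continuous $K_-$ with $K_-(x)=\E_xK_-(\sigma x)$. By (G3), $K_-$ is constant. Letting $L\to\infty$ in \eqref{stop} gives $K\ge K_-$. So $K$ is constant, as claimed.

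In case (c), \eqref{lin} at $n=\tau$ and \eqref{passage} give
\[
\Phi_j(x,t)\le Ce^{-s_jL}\max_{x'}\Phi_j(x',t-L-C)+o(\eps_j^p),\qquad s_j\to s .
\]
Pass to $F$ and then to $K$. With \eqref{stop} and \eqref{H}, we find that $K(x,t)$ is comparable to $e^{-sL}K(x_*,t-L)$, uniformly in $x,t,L$. So $\hat K=e^{st}K/h$ is bounded and uniformly continuous. It is harmonic for the Markov chain $(x,t)\mapsto(\sigma x,t+\chi(x))$ with the transition probabilities of $Q$.

We finish with the maximum principle argument from the proof of the renewal theorem \cite[XI.2]{Fel}. Let $\sigma^nx^\circ=x^\circ$ and $\rho=S_n(x^\circ)$. Suppose that
\[
D=\sup_{x,t}\big(\hat K(x,t+\rho)-\hat K(x,t)\big)>0 .
\]
Some limit $\hat K'$ of translates of $\hat K$ in $t$ attains this supremum at a point. By harmonicity, the difference for $\hat K'$ equals $D$ at every point the chain can reach from there. Append a connecting word, and then repeat the periodic word of $x^\circ$. This reaches points whose distance from $(x^\circ,t_1+k\rho)$ tends to $0$ as $k\to\infty$, for some $t_1$; here only pasts are compared. Thus
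\[
\hat K'(x^\circ,t_1+(k+1)\rho)-\hat K'(x^\circ,t_1+k\rho)\longrightarrow D,
\]
which contradicts boundedness. The same argument applies to $-\hat K$, so $\hat K$ has period $\rho$ in $t$. By Lemma \ref{lattice}, these periods generate a dense subgroup of $\mathbb R$. Hence $\hat K$ does not depend on $t$, and by (G3) it is constant.
\end{proof}

\medskip\noindent{\bf Step 5: Joining past and future.}
We now mark the objects of the two time directions by $\pm$. For continuous $f>0$ put
\[
\mathcal I(f,\theta)=\int fe^{-\theta(y^++y^-)}\dd m,\qquad\text{so that}\qquad\nu_{\gamma,\eps}(f)=\int_0^\infty e^{-\theta}\,\mathcal I(f,\theta)\dd\theta .
\]
Changing the future of $x$ changes $y^-$ by a bounded factor. Conditioning on $\mathcal F_0$ therefore gives
\[
\prod_\pm\min_x\Phi^\pm(x,t+C)\le\mathcal I(1,e^t)\le\prod_\pm\max_x\Phi^\pm(x,t-C).
\]
Choose $p_\pm>s_\pm$ with $p=p_++p_-<1$, and put $\mathcal N=\Phi^+(x_*,0)\Phi^-(x_*,0)$. Lemma \ref{harnack} gives, for $\gamma$ near $\gamma_0$,
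\begin{equation}\label{dom}
\mathcal I(1,1)\ge c\,\mathcal N\ge c\,\eps^p,\qquad\mathcal I(1,\theta)\le C\mathcal N\max(1,\theta^{-p}).
\end{equation}
The first bound and the compactness of $I$ prove part (i).

For part (ii), take $(\gamma_j,\eps_j)\to(\gamma_0,0)$. Pass to a subsequence along which \eqref{F} holds in both directions. The functions $\mathcal I_j(f,\cdot)/\mathcal N_j$ are convex and locally bounded. So we may also assume that they converge to a continuous function $\mathcal I_\infty(f,\cdot)$ on $(0,\infty)$, and likewise for $f=1$. We will show that $\mathcal I_\infty(f,\theta)/\mathcal I_\infty(1,1)$ does not depend on the sequence.

Fix a large $L$. Below, $\iota$ denotes quantities that tend to $0$ as $L\to\infty$, uniformly for $\theta$ in compact subsets of $(0,\infty)$ and $j\ge j_0(L)$. The set $\{\tau^+<\infty,\ \tau^-<\infty\}$ is a disjoint union of cylinders $\omega=[x_{-n_-},\dots,x_{n_+}]$ on which $\tau^\pm=n_\pm\ge cL$. Choose a point $x^\omega$ in each cylinder, independently of $j$, and set
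\[
Z_\omega=\sum_\pm\sum_{n=1}^{n_\pm}w_{\pm n}(x^\omega),\qquad t_\omega^\pm=\chi^\pm_{n_\pm}(x^\omega)-v^\pm(x^\omega)=-L+O(1).
\]
Uniformly in $\omega$ and $x\in\omega$, we have $f(x)=e^{O(\iota)}f(x^\omega)$ and
\begin{equation}\label{split}
Y^+_{\tau^+}(x)+Y^-_{\tau^-}(x)=e^{O(\iota)}\Big(Z_\omega+\sum_\pm e^{t^\pm_\omega}\,\tilde y^\pm(\sigma^{\pm n_\pm}x)\Big).
\end{equation}
Indeed, $\chi^\pm_{n_\pm}-v^\pm$ varies by $O(\vartheta^{cL})$ on $\omega$. The weights $w_{\pm n}$ with $n\le n_\pm-\sqrt L$ vary by factors $e^{O(\vartheta^{\sqrt L})}$. The remaining weights have sum at most $e^{-L+C\sqrt L}$, whereas $Z_\omega\ge c$.

Up to a factor $e^{O(\iota)}$, the variable $\tilde y^-\circ\sigma^{-n_-}$ is $\mathcal F_{n_+}$-measurable. We can therefore integrate over $\omega$ by conditioning first on the coordinates $\le n_+$, and then on the coordinates $\ge-n_-$. By Lemma \ref{harnack}, each resulting factor $\Phi^\pm_j$ is constant on $\omega$ up to $e^{O(\iota)}$. From Step 2 and \eqref{split} we get the two-sided estimate
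\begin{equation}\label{sum}
\mathcal I_j(f,\theta)=e^{O(\iota)}\sum_\omega m(\omega)f(x^\omega)\,e^{-\theta e^{O(\iota)}Z_\omega}\prod_\pm\Phi_j^\pm\big(\sigma^{\pm n_\pm}x^\omega,\log\theta+t^\pm_\omega\big)+O\big(e^{-\theta\eps_j^{-1/4}}\big).
\end{equation}

Exclude the countably many $L$ for which $-L$ is the maximum, at $\gamma_0$, of some $S_{\pm n}$ on a cylinder. Then the cylinders of any given length in \eqref{sum} are, for large $j$, those belonging to $\gamma_0$. Long cylinders contribute uniformly little after division by $\mathcal N_j$, because $Z_\omega\ge(n_++n_-)e^{-L-C}$. So we may divide \eqref{sum} by $\mathcal N_j$ and let $j\to\infty$ term by term. Lemma \ref{regvar} then gives a constant $C_L>0$, the same for $f$ and for $1$, such that
\[
e^{-\iota}C_L\,\mathcal J_L(f,\theta e^{\iota})\le\mathcal I_\infty(f,\theta)\le e^{\iota}C_L\,\mathcal J_L(f,\theta e^{-\iota}).
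\]
Here, with $\beta=\beta(\gamma_0)$ and all quantities evaluated at $\gamma_0$,
\[
\mathcal J_L(f,\theta)=\theta^{-|\beta|}\sum_\omega m(\omega)D_\omega f(x^\omega)e^{-\theta Z_\omega},\qquad
D_\omega=\prod_\pm h^\pm(\sigma^{\pm n_\pm}x^\omega)\,e^{-s_\pm t_\omega^\pm}.
\]
Read in the other direction, these inequalities and the continuity of $\mathcal I_\infty$ give $C_L\mathcal J_L(f,\theta)\to\mathcal I_\infty(f,\theta)$. Hence
\begin{equation}\label{ratio}
\frac{\mathcal I_\infty(f,\theta)}{\mathcal I_\infty(1,1)}=\lim_{L\to\infty}\frac{\mathcal J_L(f,\theta)}{\mathcal J_L(1,1)} .
\end{equation}
The right side does not involve the sequence $(\gamma_j,\eps_j)$. By \eqref{dom}, dominated convergence applies to the integral in $\theta$. So $\nu_{\gamma,\eps}(f)/\nu_{\gamma,\eps}(1)$ has a limit as $(\gamma,\eps)\to(\gamma_0,0)$.

\medskip\noindent{\bf Step 6: Identification of the limit.}
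Let $\gamma_0>\gt$; the case $\gamma_0<\gt$ follows by reversing time. Then $s_+=|\beta|$, $s_-=0$ and $h^-=1$. By the definition of $Q$ and \eqref{ident}, we have $m(\omega)D_\omega=e^{O(\iota)}C\,m_\beta(\omega)$ for a fixed $C>0$. Under $m_\beta$, both stopping times are almost surely finite, and $Z_\omega\to Z_{\gamma_0}-1$ as $L\to\infty$. By bounded convergence,
\[
\mathcal J_L(f,\theta)\longrightarrow C\,\theta^{-|\beta|}\int fe^{-\theta(Z_{\gamma_0}-1)}\dd m_\beta .
\]
Insert this in \eqref{ratio}, and use $\int_0^\infty\theta^{-|\beta|}e^{-\theta Z}\dd\theta=\Gamma(1-|\beta|)Z^{|\beta|-1}$. The limit is \eqref{mu}. \qed

\appendix
\section{Traces of band symbols}\label{appA}
A band symbol $K$ of width $\ell\ge1$ is a family of smooth functions $(k_n)_{|n|\le\ell}$. We associate with it the operators
\[
\Op(K)=\sum_nU^n\Op(k_n),\qquad K_xe_i=\sum_nk_n(T^ix)\,e_{i+n}.
\]
The following is a quantitative form of the trace asymptotics in \cite{MO}.

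\begin{lemma}\label{words}
There is $\kappa'>0$ with the following property. Fix $q$, and let $K^1,\dots,K^q$ be band symbols of width $\ell$ whose coefficients have $\|\cdot\|_\star$-norm at most $B$. Then
\[
\Big|\tr\big(\Op(K^1)\cdots\Op(K^q)\big)-\int\langle e_0,K^1_x\cdots K^q_xe_0\rangle\dd m\Big|\le e^{C\ell}B^qN^{-\kappa'}.
\]
The same holds if some factors are replaced by their adjoints in both terms.
\end{lemma}

\begin{proof}
We have $\|g\circ T^n\|_\star\le e^{C|n|}\|g\|_\star$. Using \eqref{Q}, move all powers of $U$ to the left and multiply the symbols. The term with $U^0$ gives the integral. It remains to show that $|\tr(U^n\Op(g))|\le e^{C|n|}N^{-\kappa'}$ for $n\ne0$ and $\|g\|_\star\le1$.

Let $(\phi_i)$ be a smooth embedding of the torus in a Euclidean space. Put $d_i=\phi_i\circ T^n-\phi_i$ and $D=\sum_id_i^2$. For small $\rho>0$ write
\[
g=g_0+\sum_ig_id_i,\qquad g_0=\frac{\rho g}{D+\rho},\qquad g_i=\frac{d_ig}{D+\rho}.
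\]
By \eqref{Q}, $U^n\Op(g_id_i)$ differs from the commutator $[\Op(\phi_i),U^n\Op(g_i)]$ by at most $e^{C|n|}\rho^{-C}N^{-\kappa}$ in norm. The commutator has trace zero. By the Cauchy--Schwarz inequality,
\[
|\tr(U^n\Op(g_0))|^2\le\rho+m(D\le\sqrt\rho)+e^{C|n|}\rho^{-C}N^{-\kappa}.
\]
By the Anosov closing lemma \cite{KH}, every point with $D\le\sqrt\rho$ is within $C\rho^{1/4}$ of a fixed point of $T^n$. There are at most $e^{C|n|}$ such fixed points, so $m(D\le\sqrt\rho)\le e^{C|n|}\sqrt\rho$. Now take $\rho$ to be a small negative power of $N$.
\end{proof}

\section{The periodic sums are not in a lattice}
\begin{lemma}\label{lattice}
For every $\gamma$, the numbers $S_n(x)$ with $\sigma^nx=x$ generate a dense subgroup of $\mathbb R$.
\end{lemma}

\begin{proof}
Suppose not. The coding is boundedly finite-to-one, so all periodic sums of $\varphi$ for $T$ lie in $\alpha\mathbb Z$ for some $\alpha>0$. By Liv\v sic's theorem \cite{Liv}, there is a continuous $g:\mathbb T^{2d}\to\mathbb R/\alpha\mathbb Z$ with $\varphi=g\circ T-g$ modulo $\alpha$. As $\varphi$ is real-valued, the class of $g$ in $H^1(\mathbb T^{2d},\mathbb Z)$ is fixed by $T$. An Anosov diffeomorphism of a torus acts hyperbolically on this group \cite{Man}, so the class is zero. Thus $g$ lifts to a real function. Then $\varphi-g\circ T+g$ is continuous with values in $\alpha\mathbb Z$, hence constant. This contradicts the assumption on $R$.
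\end{proof}

\end{document}
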